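\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A short proof of the factorization tree formula]{A short proof of the factorization tree formula \\ for quasi-threshold graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Liu expressed the number of minimal transitive factorizations of the identity supported on a quasi-threshold graph as a weighted sum of factorization trees. We give a short, self-contained proof of their formula, based on the fact that adding a root to the graph applies a first-order $q$-difference operator to a generating function. The same argument counts transitive factorizations of every length, and it also yields their divisibility conjecture for cographs.
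\end{abstract}
\maketitle

\section{Introduction}

The enumeration of transitive factorizations into transpositions began with the work of Hurwitz~\cite{Hurwitz} on branched covers of the sphere. His formula, proved with generating functions by Goulden and Jackson~\cite{GJ97}, shows that the identity in $S_n$ has $n^{n-3}(2n-2)!$ transitive factorizations of minimal length.

One can refine this count by allowing only the transpositions given by the edges of a graph $G$. Write $\N_{\id}(G)$ for the resulting number. Following work of Pak~\cite{Pak}, Irving and Rattan~\cite{IR} showed that it equals $(2n-2)!/n!$ when $G$ is a star, and Goulden and Jackson~\cite{GJ09} went on to count star factorizations of any length. Recently, Li and Liu~\cite{LL} found a formula valid for all quasi-threshold graphs, a class that contains both stars and complete graphs. The purpose of this paper is to give a simpler proof of their result.

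\begin{theorem}[Li--Liu \cite{LL}]\label{thm:main}
For every naturally labeled quasi-threshold graph $G$ on $[n]$,
\[
\N_{\id}(G)=\frac{(2n-2)!}{n!}\sum_T w(T),
\]
the sum being over the factorization trees that span $G$.
\end{theorem}

Factorization trees and their weights $w(T)$ are recalled in Definition~\ref{def:flow}.

The proof in \cite{LL} characterizes minimal factorizations through partitioned permutations, sorts them by Hurwitz moves, counts the sorted pieces with the cycle lemma, and assembles the pieces by an algorithm that is shown to produce a tree and to respect supports. All of these steps can be avoided by imposing minimality and transitivity only at the end. We first count \emph{all} words in the edges of $G$. Adding a root amounts to adding one complete graph and subtracting another, and this makes the generating function transform by an explicit difference operator. Applying the operator once for each vertex gives a sum over weighted subgraphs of $G$. The transitive words then correspond to the connected subgraphs, and the term of lowest order corresponds to the trees. We use only the product rule and partial fractions. (Unlike \cite{LL}, we do not construct a map from factorizations to trees.)

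The tools themselves have a history. Lemma~\ref{lem:cutjoin} is the classical cut-and-join operator; see Goulden~\cite{Goulden}. Up to normalization, the operator in Lemma~\ref{lem:root} is the operator $\mathcal{E}_{-1}$ of Okounkov and Pandharipande~\cite{OP}, and its Taylor coefficients are the nested commutators used by Lassalle~\cite[Section 4]{Lassalle}. F\'eray~\cite{Feray} derived the count for stars from a related vertex operator computation of Lascoux and Thibon~\cite{LT}. Iterating operators of this kind is known to produce sums over Tesler matrices \cite{GHX} and floor diagrams \cite{BG}. Our contribution is to apply these ideas to quasi-threshold graphs, and we prove everything that we use.

Section~\ref{sec:prelim} sets up the generating functions, and Section~\ref{sec:operator} computes the effect of adding a root. In Section~\ref{sec:trees}, we prove Theorem~\ref{thm:main} together with its extension to all lengths. Section~\ref{sec:conclusion}, which is not needed for the main proof, settles the conjecture of Li and Liu on cographs.

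\section{Preliminaries}\label{sec:prelim}

Fix $n\geq 1$. All graphs are simple and have vertex sets contained in $[n]=\{1,\dots,n\}$. We write $K_V$ for the complete graph on $V$ and $G[B]$ for the subgraph of $G$ induced on $B$. We work with polynomials in $x_1,\dots,x_n$ over the field $\Q((t))$, and we set $q=e^t$.

\subsection{Factorizations}

Let $G=(V,E)$ be a graph, and regard each edge as a transposition in the symmetric group $S_V$. A \emph{factorization supported on $G$} is a word $f=(\tau_1,\dots,\tau_k)$ in the alphabet $E$. It has length $|f|=k\geq 0$ and product $\sigma(f)=\tau_1\cdots\tau_k$, and it is \emph{transitive} if its letters form a connected graph on $V$. Let $\N^k(G)$ count the transitive factorizations of length $k$ supported on $G$ whose product is the identity. When $V=[n]$, we have by definition $\N_{\id}(G)=\N^k(G)$, where $k$ is least such that $\N^k(K_{[n]})\neq 0$.

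Put $p_l=x_1^l+\dots+x_n^l$. Let $\ch_V$ be the linear map on $\Q[S_V]$ that sends a permutation with cycle lengths $l_1,\dots,l_m$ (fixed points included) to $p_{l_1}\cdots p_{l_m}$. We apply it to power series in $t$ term by term.

\begin{definition}
Let $A_G\in\Q[S_V]$ be the sum of the edges of $G$, and set
\[
Z_G=\ch_V\bigl(e^{tA_G}\bigr)=\sum_f \frac{t^{|f|}}{|f|!}\,\ch_V\sigma(f),
\]
where $f$ runs over all factorizations supported on $G$. For $V\neq\emptyset$, let $C_G$ be the same sum over transitive $f$ only.
\end{definition}

The monomial $x_1\cdots x_n$ has coefficient $n!$ in $p_1^n$ and occurs in no other product of power sums. Hence, when $V=[n]$,
\begin{equation}\label{eq:extract}
[x_1\cdots x_n]\,C_G=n!\sum_{k\geq 0}\N^k(G)\frac{t^k}{k!}.
\end{equation}
Transpositions on disjoint vertex sets commute, and shuffling words on disjoint alphabets multiplies exponential generating functions. Since every factorization is uniquely a shuffle of transitive factorizations, one on each of its connected components, we have
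\begin{equation}\label{eq:components}
Z_{G\sqcup H}=Z_GZ_H
\qquad\text{and}\qquad
Z_G=\sum_{\pi}\prod_{B\in\pi}C_{G[B]},
\end{equation}
where $\pi$ runs over the set partitions of $V$.

\subsection{Quasi-threshold graphs}

A \emph{rooted forest} is a finite poset in which the elements above any given element form a chain. A \emph{quasi-threshold graph} is obtained from a rooted forest by joining every two comparable elements. As in \cite{LL}, we always take the labeling to be \emph{natural}, so that $i\prec j$ in the forest implies $i<j$.

We need two immediate consequences. First, induced subgraphs of a quasi-threshold graph are quasi-threshold. Second, if the graph is connected, then its largest vertex (the root of the forest) is adjacent to all the others.

\section{Difference operators and factorizations}\label{sec:operator}

In this section, we describe multiplication by the sum of all transpositions, and we use this to find how $Z_G$ changes when a root is added.

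\subsection{The cut-and-join operator}

Let $\theta_a=x_a\,\partial/\partial x_a$ and $\Delta=\prod_{a<b}(x_a-x_b)$. Define
\[
Q=\sum_{a=1}^n\binom{\theta_a-n+1}{2}-\gamma,
\]
where the integer $\gamma$ is chosen so that $Q\Delta=0$. This is possible because all monomials of $\Delta$ have the same set of exponents. Every monomial is an eigenvector of $Q$ with an integer eigenvalue, so $q^{\pm Q}=e^{\pm tQ}$ simply multiplies each monomial by a power of $q$.

\begin{lemma}\label{lem:cutjoin}
For $\alpha\in\Q[S_V][[t]]$, we have $\Delta\ch_V(A_{K_V}\alpha)=Q(\Delta\ch_V\alpha)$. Consequently,
\[
\Delta\ch_V\bigl(e^{\pm tA_{K_V}}\alpha\bigr)=q^{\pm Q}(\Delta\ch_V\alpha).
\]
\end{lemma}

\begin{proof}
Put $Lh=\Delta^{-1}Q(\Delta h)$. Since $Q\Delta=0$ and $\theta_a\Delta=\Delta\sum_{b\neq a}x_a/(x_a-x_b)$, the product rule gives
\[
Lh=\frac12\sum_a\theta_a^2h-\Bigl(n-\frac12\Bigr)\sum_a\theta_ah+\sum_{a<b}\frac{x_a\theta_ah-x_b\theta_bh}{x_a-x_b}.
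\]
For $h=p_l$, the last sum is $l\sum_{a<b}\sum_{j=0}^l x_a^jx_b^{l-j}=\frac l2\sum_{j=0}^l(p_jp_{l-j}-p_l)$, where $p_0=n$. The multiples of $p_l$ cancel, and we are left with
\[
Lp_l=\frac l2\sum_{j=1}^{l-1}p_jp_{l-j}.
\]
Applying $L$ to a product of power sums therefore gives two kinds of terms: one factor $p_l$ is replaced by $Lp_l$, or an unordered pair of factors $p_l,p_m$ is replaced by $\sum_a(\theta_ap_l)(\theta_ap_m)=lm\,p_{l+m}$.

For a permutation $\sigma$, these are exactly the terms of $\ch_V(A_{K_V}\sigma)$. Indeed, if $i$ lies in an $l$-cycle of $\sigma$ and $1\leq j<l$, then the transposition $(i\ \sigma^j(i))$ cuts this cycle into cycles of lengths $j$ and $l-j$, and each transposition within the cycle arises from two pairs $(i,j)$. Each of the $lm$ transpositions between an $l$-cycle and a different $m$-cycle joins the two. The first identity follows by linearity, and the second by iterating the first.
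\end{proof}

\subsection{Adding a root}

Let $D_a$ be the substitution $x_a\mapsto qx_a$, and let
\[
c_a=q^{1-n}\,\frac{D_a\Delta}{\Delta}=\prod_{b\neq a}\frac{x_a-q^{-1}x_b}{x_a-x_b}.
\]

\begin{lemma}\label{lem:root}
If the vertex $r$ of $G$ is adjacent to all other vertices and $H=G-r$, then
\[
Z_G=\sum_{a=1}^n c_a\,x_a\,D_aZ_H.
\]
\end{lemma}

\begin{proof}
Let $V$ and $U$ be the vertex sets of $G$ and $H$. Then $A_G=A_{K_V}-A_{K_U}+A_H$. The three terms commute, because $A_{K_V}$ is central in $\Q[S_V]$ and $A_{K_U}$ is central in $\Q[S_U]$. Thus $e^{tA_G}=e^{tA_{K_V}}e^{-tA_{K_U}}e^{tA_H}$. Elements of $S_U$ fix $r$, so $\ch_V=p_1\ch_U$ on $\Q[S_U]$. Applying Lemma~\ref{lem:cutjoin} to $V$ and then to $U$ gives
\[
\Delta Z_G=q^{Q}\,p_1\,q^{-Q}(\Delta Z_H).
\]
If $x_a$ has exponent $d$ in a monomial, then multiplying the monomial by $x_a$ raises its $Q$-eigenvalue by $\binom{d-n+2}{2}-\binom{d-n+1}{2}=d-n+1$. Hence $q^Qx_aq^{-Q}=q^{1-n}x_aD_a$. Now sum over $a$ and divide by $\Delta$.
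\end{proof}

\section{Flows and factorization trees}\label{sec:trees}

We now solve the recursion in Lemma~\ref{lem:root}. The solution is a sum over weighted subgraphs, from which the main theorem can be read off.

\subsection{Flows}

\begin{definition}\label{def:flow}
A \emph{flow} on $G=(V,E)$ is a function $w\colon E\to\Z_{\geq0}$ such that the \emph{slack}
\[
s(i)=1+\sum_{ji\in E,\ j<i}w(ji)-\sum_{ij\in E,\ j>i}w(ij)
\]
is nonnegative at every vertex $i$. Note that $\sum_is(i)=|V|$. The \emph{support} of $w$ is the graph on $V$ formed by the edges of positive weight, and $w$ is \emph{connected} if its support is.

When $V=[n]$, a flow whose support is a tree $T$ is called a \emph{factorization tree} spanning $G$. Its \emph{weight} is
\[
w(T)=\binom{n}{s(1),\dots,s(n)}\prod_{e\in T}w(e).
\]
\end{definition}

We attach a factor $g_s$ to a vertex of slack $s$ and a factor $\kappa_m$ to an edge of weight $m$, where
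\[
\sum_{s\geq0}g_sz^s=\frac{1}{1-q^{-1}}\prod_{a=1}^n\frac{1-q^{-1}x_az}{1-x_az},
\qquad
\sum_{m\geq0}\kappa_my^m=\frac{(1-y)^2}{(1-qy)(1-q^{-1}y)}.
\]
(For $s\geq 1$, the $g_s$ are the one-row Hall--Littlewood polynomials, and part (a) below is the standard formula for them \cite[Section III.2]{Macdonald}.)

\begin{lemma}\label{lem:factors}
These factors have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $g_s=\sum_ac_ax_a^s$ for $s\geq1$.
\item $D_ag_s=\sum_{m=0}^s\kappa_mx_a^mg_{s-m}$.
\item $g_s\equiv(1-q^{-1})^{s-1}e_s$ modulo $x_1^2,\dots,x_n^2$, where $e_s$ is the elementary symmetric polynomial.
\item $\kappa_0=1$, and $\kappa_m=(q-2+q^{-1})(q^{m-1}+q^{m-3}+\dots+q^{1-m})=mt^2+O(t^3)$ for $m\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By partial fractions in $z$, the first series is a constant plus $\sum_ac_a/(1-x_az)$, which gives (a). Applying $D_a$ multiplies the first series by the second evaluated at $y=x_az$, which gives (b). Modulo $x_a^2$, the $a$th factor of the product is $1+(1-q^{-1})x_az$, which gives (c). The second series equals $1+\frac{(q-2+q^{-1})y}{(1-qy)(1-q^{-1}y)}$, which gives (d).
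\end{proof}

\begin{proposition}\label{prop:flows}
If $G=(V,E)$ is quasi-threshold, then
\[
Z_G=\sum_{w}\ \prod_{e\in E}\kappa_{w(e)}\prod_{i\in V}g_{s(i)},
\]
where $w$ runs over the flows on $G$. For $V\neq\emptyset$, the same sum over connected flows equals $C_G$.
\end{proposition}

\begin{proof}
We induct on $|V|$. Both sides equal $1$ when $V=\emptyset$, and both are multiplicative under disjoint union. We may therefore assume that $G$ is connected, so that its largest vertex $r$ is adjacent to every vertex of $H=G-r$.

Consider the term of $Z_H$ indexed by a flow $w$ on $H$ with slacks $s(i)$. By parts (b) and (a) of Lemma~\ref{lem:factors},
\[
\sum_ac_ax_aD_a\prod_{i\neq r}g_{s(i)}
=\sum_{(m_i)}\Bigl(\sum_ac_ax_a^{1+\sum_i m_i}\Bigr)\prod_{i\neq r}\kappa_{m_i}g_{s(i)-m_i}
=\sum_{(m_i)}g_{1+\sum_i m_i}\prod_{i\neq r}\kappa_{m_i}g_{s(i)-m_i},
\]
where $0\leq m_i\leq s(i)$ for each $i\neq r$. These tuples are precisely the ways to extend $w$ to a flow on $G$: giving each edge $ir$ the weight $m_i$ leaves slack $s(i)-m_i$ at $i$ and creates slack $1+\sum_im_i$ at $r$. So Lemma~\ref{lem:root} gives the formula for $Z_G$.

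Let $C'_G$ be the sum over connected flows. Splitting each flow along the components of its support (and using $\kappa_0=1$) gives $Z_G=\sum_\pi\prod_{B\in\pi}C'_{G[B]}$. By induction, the terms in which $\pi$ has at least two blocks agree with those in \eqref{eq:components}. Hence $C'_G=C_G$.
\end{proof}

\subsection{Counting factorizations}

It remains to extract two coefficients, first in $x_1,\dots,x_n$ and then in $t$.

\begin{theorem}\label{thm:all}
If $G=([n],E)$ is quasi-threshold, then
\begin{equation}\label{eq:all}
n!\sum_{k\geq0}\N^k(G)\frac{t^k}{k!}=\sum_w\binom{n}{s(1),\dots,s(n)}\prod_{e\in E}\kappa_{w(e)},
\end{equation}
where $w$ runs over the connected flows on $G$.
\end{theorem}

\begin{proof}
Since $\sum_i(s(i)-1)=0$, Lemma~\ref{lem:factors}(c) gives
\[
[x_1\cdots x_n]\prod_ig_{s(i)}=[x_1\cdots x_n]\prod_ie_{s(i)}=\binom{n}{s(1),\dots,s(n)}.
\]
Now combine \eqref{eq:extract} with Proposition~\ref{prop:flows}.
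\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:factors}(d), each edge $e$ in the support of $w$ contributes a factor $w(e)t^2+O(t^3)$ to \eqref{eq:all}. A connected graph on $[n]$ has at least $n-1$ edges, with equality exactly for trees. Therefore
\[
n!\sum_{k\geq0}\N^k(G)\frac{t^k}{k!}=t^{2n-2}\sum_Tw(T)+O(t^{2n-1}).
\]
Taking $G=K_{[n]}$ shows that no transitive factorization of the identity is shorter than $2n-2$. This length is attained by listing each edge of a spanning tree twice in a row. Thus $\N_{\id}(G)=\N^{2n-2}(G)$, and the theorem follows by comparing coefficients of $t^{2n-2}$.
\end{proof}

\begin{example}
Let $n=4$, and let $G$ have edges $12,14,24,34$. There are three connected flows. Their weights on these edges are $(0,1,1,1)$, $(1,0,1,1)$, and $(1,0,2,1)$, and their slacks are $(0,0,0,4)$, $(0,1,0,3)$, and $(0,0,0,4)$. The right side of \eqref{eq:all} is
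\[
\kappa_1^3+4\kappa_1^3+\kappa_1^2\kappa_2=(q-2+q^{-1})^3(q+5+q^{-1})=7t^6+\tfrac{11}{4}t^8+\cdots.
\]
Hence $\N_{\id}(G)=\frac{6!}{4!}\cdot7=210$, in agreement with \cite{LL}, and $\N^8(G)=\frac{8!}{4!}\cdot\frac{11}{4}=4620$.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We end by applying the method to some questions raised in \cite[Section 5]{LL}.

\subsection{Cographs}

\emph{Cographs} are the graphs built from single vertices by taking disjoint unions and complements. This class contains the quasi-threshold graphs and is closed under taking induced subgraphs. The next statement was conjectured by Li and Liu. A comment in the source file of \cite{LL} observes that $A_G$ has integer eigenvalues for a cograph $G$ and leaves open whether this is relevant; the proof uses a form of this integrality.

\begin{theorem}
For every cograph $G$ on $[n]$, the number $\N_{\id}(G)$ is a multiple of $(2n-2)!/n!$.
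\end{theorem}

\begin{proof}
We claim that $Z_H$ lies in $R=\Z[q,q^{-1}][x_1,\dots,x_n]$ for every cograph $H$. This is true for a single vertex, and it is preserved under disjoint union by \eqref{eq:components}. Suppose that $Z_H\in R$, where $H$ has vertex set $V$. The complement of $H$ satisfies $A_{\overline H}=A_{K_V}-A_H$, so Lemma~\ref{lem:cutjoin} gives
\[
\Delta Z_{\overline H}=q^Q\bigl(\Delta\, Z_H|_{t\mapsto-t}\bigr)\in R.
\]
An alternating polynomial in $R$ is divisible by $\Delta$ in $R$, so $Z_{\overline H}\in R$. This proves the claim.

By \eqref{eq:components} and induction on the number of vertices, $C_G\in R$ as well. Thus $P=[x_1\cdots x_n]C_G$ lies in $\Z[q,q^{-1}]$, and for large $d$ we can write $q^dP=\sum_jb_j(q-1)^j$ with $b_j\in\Z$. On the other hand, since the minimal length is $2n-2$, equation \eqref{eq:extract} gives
\[
q^dP=\frac{n!}{(2n-2)!}\,\N_{\id}(G)\,t^{2n-2}+O(t^{2n-1}).
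\]
As $q-1=t+O(t^2)$, we get $b_j=0$ for $j<2n-2$, and then $\frac{n!}{(2n-2)!}\N_{\id}(G)=b_{2n-2}\in\Z$.
\end{proof}

\subsection{Floor diagrams and Tesler matrices}

Li and Liu asked whether floor diagrams of higher genus count nonminimal factorizations, and whether $w(T)$ has a $q$-analogue related to Tesler matrices. Theorem~\ref{thm:all} addresses both questions. Connected flows on $K_{[n]}$ are the labeled floor diagrams of Fomin and Mikhalkin~\cite{FM} that have no multiple edges, with no restriction on the genus. A flow also determines a Tesler matrix, with the weights above the diagonal and the slacks on it. The factor $\kappa_m$ is the one that Haglund's weight \cite{Haglund} assigns to a positive entry $m$ when its two parameters are $q$ and $q^{-1}$. In \eqref{eq:all}, the diagonal entries contribute a multinomial coefficient instead.

\end{document}
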